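# Fundamental groups of sextics with a type $\mathbf E_6$ point and a quaternionic Shimura surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We answer the questions on fundamental groups left open in Degtyarev's classification of maximizing plane sextics with a type $\mathbf E_6$ point. We find the structure of the group of every irreducible simple sextic with such a point and a single torus structure. In particular, the two sextics $(\mathbf E_6\oplus\mathbf A_5\oplus2\mathbf A_2)\oplus\mathbf A_4$ have isomorphic groups. Of the two undecided reducible sextics, one has group $\mathbb B_5$. The complement of the other is Zariski open in a compact quaternionic Shimura surface.

## 1. Introduction

### 1.1. The subject

A sextic $B\subset\mathbb P^2$ is *simple* if its singularities are of type $\mathbf A$–$\mathbf D$–$\mathbf E$, and *maximizing* if, moreover, its total Milnor number is $19$. We write $\pi_1=\pi_1(\mathbb P^2\smallsetminus B)$. A *torus structure* is an equation of $B$ of the form $f_2^3+f_3^2=0$. If one exists, $B$ is of *torus type*, and $\pi_1$ maps onto $\Gamma=\mathbb Z_2*\mathbb Z_3$.

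Degtyarev [D1] listed the $93$ maximizing sextics with a marked $\mathbf E_6$ point and no $\mathbf E_7$ or $\mathbf E_8$ points; we use his numbering. He found presentations of their groups. He identified these groups for the irreducible curves not of torus type, and for most of the others. Three questions remained.

1. The larger groups of curves of torus type were known mainly as presentations. Are the groups of nos. 9 and 41, which have the same singularities, isomorphic?
2. Is the group of no. $21'$, with singularities $\mathbf E_6\oplus\mathbf A_4\oplus2\mathbf A_3\oplus\mathbf A_2\oplus\mathbf A_1$, abelian? Its commutant was shown to be perfect and was suspected to be infinite.
3. Is the commutant infinite for no. $34'$, with singularities $\mathbf E_6\oplus\mathbf A_9\oplus\mathbf A_2\oplus2\mathbf A_1$?

The first question is restated as open by Akyol and Degtyarev [AD]. Its analogue for nos. 6 and 7, raised by Eyral and Oka [EO], was settled by Artal Bartolo and Cogolludo-Agustín [AC]. I know of no earlier answer to (1)–(3).

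### 1.2. Results

Let $R=\mathbb Z[\omega]/4$, where $\omega^2+\omega+1=0$, and put $\langle p,q\rangle=p_1q_2-p_2q_1$ on $R^2$. Give $R^2\times R$ the product
$$(p,s)(q,t)=(p+q,\ s+t+\langle p,q\rangle).$$
Let $H$ be the quotient by the central subgroup $2R^2\times0$; it has order $256$. Write $[p]$ and $e^t$ for the classes of $(p,0)$ and $(0,t)$. The braid group $\mathbb B_3$ acts on $R^2$, hence on $H$, by
$$\sigma_1=\begin{pmatrix}0&-1\\1&\omega\end{pmatrix},\qquad \sigma_2=\begin{pmatrix}\omega&-\omega^2\\ \omega&0\end{pmatrix}.$$
The element $\Delta^2=(\sigma_1\sigma_2)^3$ acts trivially on $H$. Hence
$$M=(H\rtimes\mathbb B_3)/(\Delta^2=e^{-1})$$
is an extension of $\Gamma=\mathbb B_3/\Delta^2$ by $H$.

**Theorem 1.2.1.** *Let $B$ be an irreducible simple sextic, maximizing or not, with a type $\mathbf E_6$ point and exactly one torus structure. The kernel $K$ of $\pi_1\twoheadrightarrow\Gamma$ is as follows, where $Q_8$ is the quaternion group.*

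| Set of singularities | $K$ |
|---|---|
| $(\mathbf E_6\oplus\mathbf A_5\oplus2\mathbf A_2)\oplus\mathbf A_4$ (nos. 9, 41) | $H$ |
| $(2\mathbf E_6\oplus2\mathbf A_2)\oplus\mathbf A_3$ (no. 2) | $\mathbb Z^3\rtimes Q_8$ |
| $(2\mathbf E_6\oplus\mathbf A_5)\oplus\mathbf A_2$ (nos. 6, 7) | $\mathbb Z_2^3$ |
| $(3\mathbf E_6)\oplus\mathbf A_1$, $(2\mathbf E_6\oplus2\mathbf A_2)\oplus2\mathbf A_1$, $(\mathbf E_6\oplus4\mathbf A_2)\oplus3\mathbf A_1$, $(\mathbf E_6\oplus4\mathbf A_2)\oplus\mathbf A_3\oplus\mathbf A_1$ | $Q_8$ |
| all others | $1$ |

*Thus $\pi_1$ is virtually free except for no. 2. The groups of nos. 9 and 41 are both isomorphic to $M$, by isomorphisms taking a meridian to $\sigma_1$.*

The groups in the last two rows are known [AD, D2]. We include nos. 6 and 7 in the proof for completeness.

According to the classification in [AD, §2], only three sets of singularities are realized by several families of irreducible simple sextics of torus type, counted up to complex conjugation. Two of them are in the first and third rows above. All curves with the remaining set have group $\Gamma$. This gives the following statement, with no hypothesis on $\mathbf E_6$ points.

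**Corollary 1.2.2.** *The fundamental group of an irreducible simple sextic of torus type is determined by its set of singularities.*

**Theorem 1.2.3.** *The group of no. $34'$ is $\mathbb B_5$. The group of no. $21'$ maps onto $\mathbb B_4/\sigma_1^5$, hence onto a cocompact lattice in $PU(2,1)$. Consequently, among the curves of [D1] not of torus type, the commutant of $\pi_1$ is infinite exactly for nos. $21'$, $22'$, $23'$, $34'$, $36'$, $37'$.*

The group of no. $21'$ has a second lattice quotient, which uniformizes the complement. Let $k=\mathbb Q(\cos\frac{\pi}{10})$. Let $\mathcal A$ be the quaternion algebra over $k$ ramified exactly at the two real places where $\cos\frac\pi{10}$ becomes negative. For an order $\mathcal O\subset\mathcal A$, let $\mathcal O^+$ be its group of units of totally positive norm. Denote the upper half plane by $\mathbb H$.

**Theorem 1.2.4.** *Let $B$ be sextic no. $21'$. For a suitable maximal order $\mathcal O\subset\mathcal A$ and suitable splittings of $\mathcal A$ at the other two real places, $\mathbb P^2\smallsetminus B$ is isomorphic to the complement of five rational curves in*
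$$(\mathbb H\times\mathbb H)/\Lambda,\qquad \Lambda=\mathcal O^+/\mathcal O_k^\times .$$
*In particular, $\pi_1$ maps onto a cocompact irreducible lattice in $PSL(2,\mathbb R)^2$.*

Finally, we complete the list of perturbations in [D1, §4.4] for curves with two components.

**Theorem 1.2.5.** *Let $B$ be one of the $93$ curves, with at most two components. Let $B'$ be a proper perturbation of $B$, possibly reducible, that is not of torus type. Then the group of $B'$ is abelian, except in the following cases, in which only the $\mathbf E_6$ point is perturbed:*

- *no. $34'$, $\mathbf E_6\to2\mathbf A_2\oplus\mathbf A_1$: the group is $\mathbb B_5$;*
- *no. $21'$, $\mathbf E_6\to2\mathbf A_2\oplus\mathbf A_1$: the group is $\mathbb B_4/[\sigma_1^5,\sigma_2]$;*
- *no. $21'$, $\mathbf E_6\to\mathbf A_5$ or $2\mathbf A_2$: the group is $SL(2,\mathbb F_5)\times\mathbb Z$.*

The four theorems are proved in Sections 2–5, respectively. The proofs start from the published presentations and use no further machine computation. We add nothing about sextics with four torus structures or with three components. For no. $21'$ itself we obtain a short presentation and two lattice quotients, but do not identify $\pi_1$ with a previously known group.

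The use of rigid local systems in Section 4 follows Simpson [Si] and Corlette–Simpson [CS]. The classical counterparts of Theorem 1.2.4 are Hirzebruch's plane models of Hilbert modular surfaces [Hi]. Heisenberg groups like $H$ occur in [GH].

## 2. The computation: sextics of torus type

### 2.1. Preliminaries and notation

The relation $\{\alpha,\beta\}_m=1$ means $\alpha\beta\alpha\cdots=\beta\alpha\beta\cdots$, with $m$ factors on each side. The relations with indices $m$ and $n$ together imply the one with index $\gcd(m,n)$. We put $[g,h]=ghg^{-1}h^{-1}$.

We use three families of presentations from [D1, §3] and [AD, §2]. The generators $\alpha_1,\alpha_2,\alpha_3$ are meridians, and $\rho=\alpha_1\alpha_2\alpha_3$.

**(a)** Put $a=\alpha_1$ and $\delta=\alpha_2\alpha_3$. Define $x_i$ by $x_0=\alpha_2$ and $x_ix_{i-1}=\delta$, so that $x_{i+2}=\delta x_i\delta^{-1}$. The group $G(n_0,\dots,n_5)$ has relations
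$$(a\delta)^4=\delta^3,\qquad \{x_i,a\}_{n_i}=1\quad(0\le i\le5).$$
The first relation implies that $\delta^3$ commutes with $a$. Nos. $41$, $21'$, $34'$ have groups $G(6,0,5,3,3,0)$, $G(2,5,4,3,4,0)$, $G(10,3,0,2,0,2)$, respectively. For no. 41 one also has $x_1=a^{-1}x_0a$; see the remark ending [D1, §3.6].

**(b)** The group $L(l,m,n)$ has relations
$$\alpha_1=\alpha_3^{-1}\alpha_2\alpha_3,\qquad \rho^4=(\alpha_2\alpha_3)^3,$$
$$\{\alpha_1,\alpha_2\}_l=\{\alpha_1,\alpha_2\alpha_3\alpha_2^{-1}\}_m=\{\alpha_2,\rho\alpha_3\rho^{-1}\}_n=1.$$
No. 9 has group $L(6,5,3)$.

**(c)** The group $E(p,q)$ has relations
$$\rho\alpha_2\rho^{-1}=\alpha_2^{-1}\alpha_1\alpha_2=\rho^{-1}\alpha_3\rho,\qquad \rho^4=(\alpha_1\alpha_2)^3,\qquad \{\alpha_2,\alpha_3\}_p=\{\alpha_1,\alpha_3\}_q=1.$$
No. 2 has group $E(4,3)$. The two curves nos. 6, 7 have groups $E(3,6)$ and $L(6,3,0)$.

Each group in this section is generated by two elements $a,u$ such that $v=a^{-1}u$ has central cube. We write
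$$w=u^2,\qquad w_n=a^nwa^{-n},\qquad W=\langle w_n\mid n\in\mathbb Z\rangle,$$
$$w'=vwv^{-1}=w_{-1},\qquad w''=v^{-1}wv=u^{-1}w_1u.$$
Let $K$ be the normal closure of $w$ and $v^3$. In each case the quotient by $K$ will be $\Gamma$, and $K$ will be virtually abelian. The group $\Gamma$ is Hopfian and has no nontrivial virtually abelian normal subgroup. Hence $K$ is the kernel of every epimorphism onto $\Gamma$.

Recall that $Q_8$ is defined by $i^2=j^2=(ij)^2$, and also by $ij=k$, $jk=i$, $ki=j$.

**Lemma 2.1.1.** *Let a group $S$ be generated by elements $s_n$, $n\in\mathbb Z$. Suppose that $z=s_n^2$ and $\epsilon=[s_n,s_{n+1}]$ do not depend on $n$, and that*
$$s_ns_{n+2}s_{n+4}=s_{n+1}s_{n+3}.\tag{2.1}$$
*Then $z$ and $\epsilon$ are central, $z^2=\epsilon^2=1$, and $S/\langle z,\epsilon\rangle$ is abelian.*

*Proof.* Clearly $z$ is central. Hence conjugation by $s_n$ inverts every commutator $[s_n,g]$. So each $s_n$ inverts $\epsilon$. Comparing the two sides of (2.1) gives $\epsilon=\epsilon^{-1}$, and therefore $\epsilon$ is central.

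Modulo $\epsilon$, the element $s_3$ commutes with $s_4=(s_0s_2)^{-1}s_1s_3$, and $s_1$ commutes with $s_0s_2$. Thus $z\equiv s_4^2\equiv(s_0s_2)^{-2}z^2$, that is, $[s_0,s_2]\in z^{-1}\langle\epsilon\rangle$. This commutator is central and is inverted by $s_0$, so $z^2=1$.

Modulo $\langle z,\epsilon\rangle$, generators at distance at most two commute. Since $s_3$ commutes with $(s_0s_2)^{-1}s_1$, it also commutes with $s_0$. Finally, $s_0,\dots,s_3$ generate $S$. ∎

**Lemma 2.1.2.** *Suppose that $u^4=v^3=ww'w''=1$, and put $j_n=uw_nu^{-1}$. Then $[w_n,w_{n+1}]=1$ and*
$$j_0=w_0,\qquad j_{\pm1}=w_0w_{\mp1},\qquad a^{-1}j_{-2}a=j_1j_0j_2j_0.\tag{2.2}$$
*If, in addition, $W$ is abelian and $w_0w_1w_2w_3w_4=1$, then $|K|\le32$.*

*Proof.* Three involutions with trivial product commute. This gives $[w_n,w_{n+1}]=1$ and $j_1=w''=w_0w_{-1}$. Conjugating the last equality by $u$ gives $j_{-1}=w_0w_1$.

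Next, $vw_nv^{-1}=a^{-1}j_na$, so $vw_1v^{-1}=w_{-1}w_{-2}$. Conjugating by $v$ once more gives $v^{-1}w_1v=j_1\,a^{-1}j_{-2}a$. On the other hand, $v^{-1}w_1v=u^{-1}w_2u=j_0j_2j_0$. This proves (2.2).

Under the extra hypotheses, the $j_n$ commute and $j_{-2}\in j_2W$. By (2.2), conjugation by $a$ preserves the coset $j_2W$. This coset centralizes $w_0$, hence every $w_n$. So $\langle W,j_2\rangle$ is elementary abelian of order at most $32$. It is normalized by $a$ and $u$, so it equals $K$. ∎

### 2.2. The group $M$

Let $Z=\{e^t\}$, a central subgroup of $M$. Note that $[-p]=[p]$ and $[p]^2=1$. The elements $V=\sigma_2\sigma_1$ and $U=\sigma_1\sigma_2\sigma_1$ act on $R^2$ by
$$V=\begin{pmatrix}-\omega^2&\omega^2\\0&-\omega\end{pmatrix},\qquad U=\begin{pmatrix}0&\omega\\-\omega^2&0\end{pmatrix}.$$
Since $V^2-V+1=0$, we have
$$[p][Vp][V^2p]=e^{-\langle p,Vp\rangle}.\tag{2.3}$$
On $H/Z=\mathbb F_4^2$ we have $1+\sigma_1+\dots+\sigma_1^4=0$. Hence $H/Z$ is an irreducible $\mathbb F_2[\sigma_1]$-module.

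**Lemma 2.2.1.**

1. *If $g,h\in M$ are conjugate to $\sigma_1$, $m$ is odd, and $\{g,h\}_m=1$ holds modulo $Z$, then it holds in $M$.*
2. *A subgroup of $M$ that maps onto $M/Z$ equals $M$.*

*Proof.* (1) The hypothesis says that $(gh)^{(m-1)/2}$ conjugates $g$ to $he^t$ for some $t$. So some $f\in M$ conjugates $\sigma_1$ to $\sigma_1e^t$. The centralizer of $\sigma_1$ in $\Gamma$ is $\langle\sigma_1\rangle$, so we may take $f\in H$. The class of $f$ in $H/Z$ is then fixed by $\sigma_1$. Hence $f\in Z$ and $t=0$.

(2) Such a subgroup contains $[M,M]$. In the abelianization of $M$, (2.3) gives
$$e^{-\langle p,Vp\rangle}=[p]=[\sigma_1p]=e^{-\langle\sigma_1p,V\sigma_1p\rangle}.$$
Taking $p=(\lambda,0)$ shows that $e^{\omega^2\lambda^2}\in[M,M]$. These elements generate $Z$. ∎

For $\lambda\in\{1,\omega,\omega^2\}$ put
$$a=\sigma_1,\qquad x=[(\lambda,0)]\,\sigma_2\,[(\lambda,0)],\qquad v=xa,\qquad u=axa.$$
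Write $\mu=\lambda^2\omega-1$. Multiplying out, we obtain
$$v=e^{-\lambda^2\omega}[\lambda(1-\omega,-\omega)]V,\qquad u=e^{-\lambda^2\omega}[\lambda(\omega,2)]U,\qquad v^3=e^{\lambda^2(2\omega-1)-1},$$
$$w=e^\mu[\lambda(-\omega,1)],\qquad w'=e^\mu[\lambda(2+\omega,\omega)],\qquad w''=e^\mu[\lambda(0,\omega^2)].$$
It follows that $u^4=e^{2\mu}$ and $w''w'=e^{\mu-\lambda^2(1+2\omega)}w$. Therefore
$$u^4=v^3\ \text{ if }\lambda=1,\qquad\qquad w''w'=w\ \text{ if }\lambda=\omega^2.\tag{2.4}$$
In both cases $a$ and $u$ generate $M$. Indeed, they generate $M/Z$ because $w\in H\smallsetminus Z$, and Lemma 2.2.1(2) applies.

### 2.3. Sextic no. 9

In $L(6,m,n)$ put $a=\alpha_1$ and $u=\rho$. The first two relations say that $\alpha_3=va^{-1}$, $\alpha_2=vav^{-1}$, and $u^4=v^3$. The element $z=u^4$ is central. Moreover,
$$\alpha_1\alpha_2=z^{-1}wv,\qquad \alpha_2\alpha_3\alpha_2^{-1}=wa,\qquad \rho\alpha_3\rho^{-1}=w_1a.$$
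Put $\theta=ww'w''=z^{-1}(wv)^3$. The relation with $l=6$ says that $\theta$ commutes with $a$. Put also
$$f=ww''=w_0w_{-1}^{-1}w_0^{-1}\theta,\qquad f_n=a^nfa^{-n}.$$
The centralizer $C(\theta)$ contains $a$, $wv$, and $(awv)^2=w_1f$. Hence
$$w_{n+1}w_nw_{n-1}^{-1}w_n^{-1}\in C(\theta)\quad\text{for all }n.\tag{2.5}$$

Now consider $L(6,5,3)$. The relation $\{a,wa\}_5=1$ is (2.1) for $s_n=w_n$. The last relation is $ghg=hgh$, where $g=\alpha_2=z^{-1}a^{-1}w_0v$ and $h=w_1a$. Using $vw_1w_0v^{-1}=f_{-1}$ and $vw^{-1}a=a^{-1}v^{-1}$, we find
$$ghg=z^{-1}w_{-1}f_{-2}\,a^{-1}v^{-1},\qquad hgh=z^{-1}w_1w_0f_{-1}\,a^{-1}v^{-1}.$$
So the relation reads $w_2f_1=w_4w_3f_2$. By (2.1), $w_4w_3=w_2w_0^{-1}w_1$. Hence, in the presence of the other relations, the last one is equivalent to
$$[w_0,w_1]=[w_1,w_2].\tag{2.6}$$

Lemma 2.1.1 now applies. Thus $W$ is a finite $2$-group whose Frattini subgroup contains $z$ and $\epsilon=[w_0,w_1]$. Modulo $\langle z,\epsilon\rangle$, the elements (2.5) become $w_{n+1}w_{n-1}$. These generate the quotient, because
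$$w_0\equiv(w_{-2}w_0)(w_0w_2)(w_{-1}w_1).$$
Hence $W\subset C(\theta)$, and so $\theta$ is central.

Squaring $w''=(w_0w_{-1})^{-1}\theta$ gives $\theta^2=z\epsilon$. Therefore the central subgroup $\langle z,\theta\rangle$ has order at most $8$ and contains $\epsilon$. Applying Lemma 2.1.2 to the quotient by this subgroup, we get $|K|\le256$.

Conversely, take the elements $a,u\in M$ of §2.2 with $\lambda=1$.

- The relation $u^4=v^3$ holds by (2.4).
- The element $\theta$ is central by (2.3).
- The relation $\{a,wa\}_5=1$ holds modulo $Z$. Since $wa$ is conjugate to $va^{-1}=x$, it holds in $M$ by Lemma 2.2.1(1).
- Relation (2.6) holds because commutators of elements of $H$ are central in $M$.

We obtain an epimorphism $\pi_1\to M$ that maps $K$ onto $H$ and induces the identity of $\Gamma$. Since $|K|\le|H|$, it is an isomorphism.

### 2.4. Sextic no. 41

The group is generated by $a$ and $x=x_0$, with $\delta=a^{-1}xax$. Put $v=xa$ and $u=axa$. The relation $\{x,a\}_6=1$ says that $\zeta=v^3$ is central. Then
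$$\delta=\zeta(ua)^{-1},\qquad a\delta=\zeta u^{-1},\qquad (ua)^3=(wv^{-1})^3=\zeta^{-1}ww''w'.$$
So $(a\delta)^4=\delta^3$ is equivalent to $w''w'=w$.

Conjugating this relation by $v$, we see that $w'',w',w$ satisfy the relations of $Q_8$. Hence $\epsilon=w^2=[w,w']$ has order at most two. It commutes with $u$ and $v$, so it is central.

Next, $x_2=\delta x_1^{-1}=\zeta w_{-1}^{-1}a$. So $\{x_2,a\}_5=1$ is (2.1) for $s_n=\zeta w_n^{-1}$. Here $s_n^2=\zeta^2\epsilon$, and Lemma 2.1.1 gives $\zeta^4=1$. Thus $\langle\zeta,\epsilon\rangle$ has order at most $8$, and Lemma 2.1.2 again gives $|K|\le256$.

Conversely, take $a,x\in M$ with $\lambda=\omega^2$. The element $v^3$ is central, and $w''w'=w$ by (2.4). All the $x_i$ are conjugate to $a$. By Lemma 2.2.1(1), the three remaining relations need only be checked in $M/Z$. The one for $x_2$ is clear. In the one for $x_4$ we may replace $x_4$ by $x_{-2}$.

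In $M/Z$ we have
$$a^2x_{-2}=w_2u^{-1},\qquad ax_3a=u^{-1}w_{-2}.$$
The classes of $w_0,w_2,w_{-2}$ in $\mathbb F_4^2$ are $(\omega,1)$, $(0,1)$, $(1,\omega)$. The map $1+U$ takes each of the last two to the first. Hence $(ax_ia)^2=1$ for $i=-2,3$. Also, $ax_i$ projects to a conjugate of $V$ in $\Gamma$, so $(ax_i)^3=1$ by (2.3). These two equalities give $ax_ia=x_iax_i$.

As in §2.3, we conclude that $\pi_1\cong M$, with $a\mapsto\sigma_1$.

### 2.5. Two type $\mathbf E_6$ points

In $E(p,q)$ put $u=\rho$ and $a=\alpha_2^{-1}\alpha_1\alpha_2$. Then $\alpha_2=u^{-1}au$ and $\alpha_3=uau^{-1}$. The relations not involving $p,q$ become
$$(au)^3=v^3=u^4=:z.$$
Since $au$ is conjugate to $v^{-1}w$, we get $w''w'w=z^2$. So $w''^{-1}$, $w'^{-1}$, and their product $w^{-1}$ have the same square, and they generate a quotient of $Q_8$. It follows that
$$z^2=1,\qquad [w_n,w_{n+1}]=z,\qquad u^{-1}w_{\pm1}u=w_0w_{\mp1}.\tag{2.7}$$
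The relation with index $p$ is $\{a,\,w_0w_1^{-1}a\}_p=1$. Modulo $z$, it says
$$w_2=w_0\quad(p=2),\qquad w_3=w_0\quad(p=3),\qquad w_4=w_2w_0w_2\quad(p=4).$$

**2.5.1. The last two rows of the table.** By [AD, §2] and [D2], the groups in these rows are, respectively, $G_0=\mathbb B_4/\sigma_2\sigma_1^2\sigma_2\sigma_3^2$ and $\Gamma$. The former is the braid group of the sphere on four strands. It satisfies the relations of $E(2,3)$ with $a=\sigma_2$ and $u=\sigma_1\sigma_2\sigma_3$. Its full twist $z$ is nontrivial [FV]. Hence $K=\langle w_0,w_1\rangle=Q_8$.

**2.5.2. Sextic no. 2.** First work modulo $z$. Since $w_3$ commutes with $w_2$ and $w_4$, it commutes with $w_0$. So $t_1=w_2w_0$ and $t_2=w_1w_{-1}$ commute. Put $t_3=j_2j_0=j_0j_{-2}$. By (2.2), conjugation acts as follows:
$$a\colon(t_1,t_2,t_3)\mapsto(t_2,t_1,t_3),\qquad u\colon(t_1,t_2,t_3)\mapsto(t_3,t_2^{-1},t_1^{-1}).$$
Hence $\langle t_1,t_2,t_3\rangle$ is abelian and normal. Its index in $K/\langle z\rangle$ is at most $4$.

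The relations of $E(4,3)/\langle z\rangle$ are satisfied by the affine maps
$$a(X,Y,Z)=(Y,X+1,Z),\qquad u(X,Y,Z)=(Z,1-Y,-X).$$
For the last relation, note that $g=u^{-1}\alpha_1u$ acts as $(Z,Y,X+1)$, and that both $aga$ and $gag$ act as $(X+1,Z+1,Y+1)$. The $t_i$ act as independent translations, so they generate $\mathbb Z^3$.

The kernel of $E(4,3)\twoheadrightarrow G_0$ does not contain $z$, and it projects onto this $\mathbb Z^3$. The subgroup $\langle w_0,w_1\rangle=Q_8$ is a complement to it in $K$. Thus $K=\mathbb Z^3\rtimes Q_8$, where $Q_8$ acts through the diagonal matrices in $SL(3,\mathbb Z)$.

**2.5.3. Sextics nos. 6 and 7.** In $E(3,6)$ we have $K=\langle w_{-1},w_0,w_1\rangle$, and any two of these generators have commutator $z$. The exact relation with $p=3$ is $w_0w_1^{-1}w_2w_3^{-1}=w_1w_2^{-1}$, which now gives $w_3=w_0$. So $P=w_{-1}w_0w_1$ commutes with $a$, whereas $u^{-1}Pu=zP$ by (2.7). Since $v^3$ is central, $z=1$. Hence $|K|\le8$.

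In $L(6,3,0)$, use the notation of §2.3. The relation with $m=3$ is $w_0w_2=w_1$, so $W$ is a quotient of $Q_8$. By (2.5), $\theta$ is central. Moreover, $u^{-1}w_1u=w''\in w_1\theta\langle z\rangle$, and squaring gives $\theta^2=1$. Thus $u^2$ commutes with $w_1$, that is, $z=1$. So $K=\langle w_0,w_1,\theta\rangle$ has order at most $8$.

For the lower bounds, let $\Gamma$ permute a basis $\gamma_\infty,\gamma_0,\gamma_1,\gamma_2$ of $\mathbb Z_2^4$ by $\sigma_1=(0\,1\,2)$ and $U=(\infty\,0)(1\,2)$. In $\mathbb Z_2^4\rtimes\Gamma$ take $a=\gamma_\infty\sigma_1$. Take $u=\gamma_\infty U$ for $E(3,6)$, and $u=\gamma_1U$ for $L(6,3,0)$.

In each case the relation of index $6$ holds because a vector of even weight fixed by a $3$-cycle is central. The other relations are immediate. The two images coincide, and they meet $\mathbb Z_2^4$ in the vectors of even weight. Hence the two groups are isomorphic and $K=\mathbb Z_2^3$.

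This completes the proof of Theorem 1.2.1 and Corollary 1.2.2. ∎

## 3. The computation: two reducible sextics

### 3.1. A change of generators

In presentation 2.1(a), put
$$b=\delta a\delta^{-1},\qquad c=\delta^{-1}a\delta,\qquad y=x_1,\qquad x=x_0=y^{-1}\delta.$$
Conjugation by $\delta$ permutes $a\mapsto b\mapsto c\mapsto a$, and $(a\delta)^4=\delta^3$ becomes
$$\delta^{-1}=abca=bcab=cabc.\tag{3.1}$$
Conversely, (3.1) implies both the permutation rule and $(a\delta)^4=\delta^3$. After conjugation by powers of $\delta$, the relations with indices $n_0,\dots,n_5$ involve the pairs
$$(x,a),\quad(y,a),\quad(x,c),\quad(y,c),\quad(x,b),\quad(y,b).$$

If $\{a,b\}_3=1$, the last two equalities in (3.1) are equivalent to $[aba^{-1},c]=\{b,c\}_3=1$. So (3.1) together with $\{a,b\}_3=1$ presents $\mathbb B_4$, with
$$\sigma_1=aba^{-1},\qquad\sigma_2=b,\qquad\sigma_3=c,\qquad a=\sigma_1^{-1}\sigma_2\sigma_1.\tag{3.2}$$

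### 3.2. Sextic no. $34'$

The relations are (3.1) and
$$\{y,a\}_3=[y,b]=[y,c]=\{x,a\}_{10}=1.$$
By (3.1), $aba^{-1}=(bc)^{-1}a(bc)$. Hence $\{aba^{-1},y\}_3=1$. Conjugating by $a^{-1}$ and using $a^{-1}ya=yay^{-1}$, we get $\{b,yay^{-1}\}_3=1$. Since $y$ commutes with $b$, this gives $\{a,b\}_3=1$.

Now use the $\delta$-conjugate of (3.2). It shows that the relations other than $\{x,a\}_{10}=1$ are equivalent to Artin's relations for
$$\sigma_1=bcb^{-1},\qquad\sigma_2=c,\qquad\sigma_3=a,\qquad\sigma_4=y.$$
Finally, $(xa)^{-1}=bcay=\sigma_2\sigma_1\sigma_3\sigma_4$ is conjugate to $\sigma_1\sigma_2\sigma_3\sigma_4$, so its fifth power is central. The last relation is therefore redundant, and $\pi_1=\mathbb B_5$.

### 3.3. Sextic no. $21'$

Denote its group by $G$.

**Lemma 3.3.1.** *With $b=yay^{-1}$, one has*
$$G=\langle a,c,y\mid \{a,y\}_5=\{c,y\}_3=1,\ \ abca=bcab=cabc\rangle.$$

*Proof.* The relation $[x,a]=1$ is equivalent to $b=yay^{-1}$. It remains to deduce $\{x,b\}_4=\{x,c\}_4=1$ from the relations displayed. This means showing that $x$ commutes with
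$$g=b\,xbx^{-1}=by^{-1}cy\qquad\text{and}\qquad h=c\,xcx^{-1}=cy^{-1}ay.$$
Using $cyc=ycy$ in the first line and $ayaya=yayay$ in the second, we get
$$gha=b(y^{-1}cycy^{-1})aya=bcaya=bcab\,y=x^{-1},$$
$$hag=cy^{-1}(ayaya)y^{-2}cy=cayay^{-1}cy=cabc\,y=x^{-1}.$$
So $g$ commutes with $x$. Since $a$ commutes with $x$, so does $h$. ∎

**Proposition 3.3.2.** *The quotient of $G$ by $\{a,b\}_3=1$ is $\mathbb B_4/[\sigma_1^5,\sigma_2]$, with generators (3.2).*

*Proof.* Put $m=ya$, $n=ay$, and $\Omega=ayaya$. The element $\Omega^2=m^5=n^5$ is central in $\langle a,y\rangle$, and conjugation by $\Omega$ interchanges $m$ and $n$. Also,
$$am=na,\qquad b=mam^{-1},\qquad a=\Omega m^{-2}=n^{-2}\Omega,\qquad a^2=n^3m^{-2}.$$
These identities give
$$aba=n^{-1}m^2a,\qquad bab=mn^2m^{-1}n^{-1}a.$$
So the new relation is $n^{-1}m^2n=mn^2m^{-1}$. Cubing it and cancelling $m^5=n^5$, we obtain $mnm=nmn$.

Hence $f=(mnm)^{-1}\Omega$ commutes with $m$ and $n$, and so it is central in $\langle a,y\rangle=\langle m,n,f\rangle$. Now
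$$\sigma_1=aba^{-1}=n^{-1}m^{-1}\Omega=mf.$$
Therefore $\sigma_1^5$ commutes with $\sigma_2$, and $y=m^{-2}am^2=\sigma_1^{-3}\sigma_2\sigma_1^3$. So the quotient is an image of $\mathbb B_4/[\sigma_1^5,\sigma_2]$.

Conversely, in $\mathbb B_4/[\sigma_1^5,\sigma_2]$ define $a,b,c$ by (3.2) and put $y=\sigma_1^{-3}\sigma_2\sigma_1^3$. The relation $\{c,y\}_3=1$ is clear. The element $ya=\sigma_1^{-4}\Delta^2$ acts by conjugation on $\langle\sigma_1,\sigma_2\rangle$ as $\sigma_1$ does. Hence $yay^{-1}=b$ and $(ya)^2y(ya)^{-2}=a$. The latter equality is $\{a,y\}_5=1$. By Lemma 3.3.1, this defines the inverse map. ∎

### 3.4. Proof of Theorem 1.2.3

The group $\mathbb B_4/\sigma_1^5$ is infinite [Co] and has finite abelianization. By Proposition 3.3.2, $[G,G]$ is therefore infinite.

The monodromy group with weights $\frac1{10}(3,3,3,3,8)$, extended by permutations of the equal weights, is a cocompact lattice in $PU(2,1)$ [Ms]. It is an image of $\mathbb B_4$ in which the $\sigma_i$ are reflections of order $5$. So it is a quotient of $G$.

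Sextic no. $34'$ was treated in §3.2. For every other curve, finiteness of the commutant is decided in [D1, §3]. ∎

## 4. The uniformization

In this section $B$ is sextic no. $21'$. By [D1, §3.7], it consists of an irreducible quintic $C$ and a line $L$. The unibranch points $\mathbf E_6,\mathbf A_4,\mathbf A_2$ lie on $C\smallsetminus L$. By Bézout's theorem, the other three singular points form $C\cap L$.

By [D1, §§4.1–4.2], the images in $G$ of the local groups are generated by the following pairs:
$$\mathbf E_6\colon(a,\delta),\qquad\mathbf A_4\colon(a,y),\qquad\mathbf A_2\colon(c,y),\qquad\mathbf A_3\colon(x,b),\ (x,c),\qquad\mathbf A_1\colon(a,x).$$
Here $a$ is a meridian of $C$, and $x$ is a meridian of $L$.

### 4.1. The surface $X$

Let $Y\to\mathbb P^2$ be the minimal sequence of blow-ups that makes $B$ a normal crossing divisor. There are $4+4+3+2+2=15$ blow-ups, so $K_Y^2=-6$. On $Y$,
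$$C^2=25-12-10-6-2-2=-7,\qquad L^2=-3,\qquad C\cdot L=1.$$
Let $E_1,\dots,E_5$ be the $(-1)$-curves over $\mathbf E_6,\mathbf A_4,\mathbf A_2,\mathbf A_3,\mathbf A_3$. Each of them meets $C$, and the last two also meet $L$.

The other components of the preimage of $B$ form nine disjoint chains. One is $C\cup L$. The remaining eight are attached to the $E_i$ by their first components, as follows:
$$E_1\colon(-2,-2),\,(-4);\qquad E_2\colon(-2),\,(-3,-2);\qquad E_3\colon(-2),\,(-3);\qquad E_4,\,E_5\colon(-2).$$

Contract the nine chains. The result is a projective surface $X$ with cyclic quotient singularities of orders $20$; $3,4$; $2,5$; $2,3$; $2$; $2$. By construction,
$$\mathbb P^2\smallsetminus B=X\smallsetminus(E_1\cup\dots\cup E_5).$$

The pull-back of $K_X$ is $K_Y$ plus a combination of contracted curves. The nonzero coefficients are $\frac45,\frac35$ on $C,L$; $\frac12$ on $(-4)$; $\frac25,\frac15$ on $(-3,-2)$; and $\frac13$ on $(-3)$. Therefore
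$$K_X^2=-6+\tfrac{23}5+1+\tfrac25+\tfrac13=\tfrac13,\tag{4.1}$$
$$K_X\cdot E_2=\tfrac15,\qquad K_X\cdot E_3=\tfrac2{15},\qquad K_X\cdot E_4=K_X\cdot E_5=\tfrac25.\tag{4.2}$$

The $E_i$ generate the divisor class group of $X$. The relation $C\sim5L$ on $\mathbb P^2$ gives
$$12E_1+10E_2+6E_3-8E_4-8E_5\sim0.$$
So $E_2,\dots,E_5$ span the class group over $\mathbb Q$.

Let $\Lambda=\pi_1(X\smallsetminus\operatorname{Sing}X)$. It is the quotient of $G$ by the meridians of the $E_i$. The five corresponding singular points of $B$ are quasi-homogeneous. The meridian of $E_i$ is the generic Seifert fiber of the link complement, and it generates the center of the local group. The exceptional fibers generate the local groups of the last eight singular points of $X$. Thus the images in $\Lambda$ of the nine local groups of $X$ are generated, in the order above, by
$$a;\qquad\delta,\ a\delta;\qquad ayaya,\ ya;\qquad cyc,\ cy;\qquad xb;\qquad xc.\tag{4.3}$$
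The first of these groups contains $x$. Hence $\Lambda$ is generated by $a$ and $\delta$.

### 4.2. Two representations

Put $\varphi=9^\circ$, $t=2\cos\varphi$, and $\tau=2\cos36^\circ$. Choose $a,\delta\in SL(2,\mathbb Q(e^{i\varphi}))$ with
$$a=\operatorname{diag}(e^{i\varphi},e^{-i\varphi}),\qquad\operatorname{tr}\delta=1,\qquad\operatorname{tr}a\delta=\sqrt2.$$
Put $x=a^{-13}$ and $y=\delta a^{13}$.

**Lemma 4.2.1.** *These matrices define a representation $\varrho_1$ of $G$. Its projectivization factors through $\Lambda$ and is injective on the nine local groups of $X$.*

*Proof.* We have $\delta^3=(a\delta)^4=-1$ and $[x,a]=1$.

Suppose that $\operatorname{tr}g=\operatorname{tr}h$ and $\operatorname{tr}gh=2\cos(\pi/m)$ with $m$ odd. Then $(gh)^m=-1$ and $(gh)^{(m-1)/2}g$ is traceless, so $\{g,h\}_m=1$. By Lemma 3.3.1, it therefore suffices to check that
$$\operatorname{tr}y=t,\qquad\operatorname{tr}ya=\tau,\qquad\operatorname{tr}yc=1.$$
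The Cayley–Hamilton theorem gives
$$\operatorname{tr}\delta a^n=\frac{\sqrt2\sin n\varphi-\sin(n-1)\varphi}{\sin\varphi}.$$
For $n=13$ the numerator is $\sin18^\circ$. For $n=14$ it is $\sin9^\circ+\sin81^\circ-\sin63^\circ=\tau\sin9^\circ$. This proves the first two equalities. For the third,
$$\operatorname{tr}yc=-\operatorname{tr}(\delta^{-1}a^{13}\cdot\delta^{-1}a)=2\cos108^\circ+(t-2\cos117^\circ)(t-\sqrt2).$$
The first summand is $1-\tau$. The second is $16\sin63^\circ\sin54^\circ\sin27^\circ\sin18^\circ=\tau$. So $\varrho_1$ is a representation.

The pair $(a,\delta)$ is irreducible, since $\sqrt2\ne2\cos(60^\circ\pm9^\circ)$. Two matrices of trace $t$ form an irreducible pair unless their product has trace $2$ or $2\cos18^\circ$. This criterion covers $(a,y)$ and $(c,y)$. It also covers $(a,b)$ and $(a,c)$, because $\operatorname{tr}ab=\operatorname{tr}ac=\sqrt2\,t-1$. The matrices $x$ and $a$ have the same eigenvectors, so $(x,b)$ and $(x,c)$ are irreducible too.

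Hence the centers of the five local groups act by scalars. The elements (4.3) have projective orders exactly $20$; $3,4$; $2,5$; $2,3$; $2$; $2$. ∎

It follows that the orbifold universal cover $\tilde X$ of $X$ is smooth. The group $\Lambda$ acts on it properly and cocompactly.

Let $\varrho_2$ be the Galois conjugate of $\varrho_1$ under $e^{i\varphi}\mapsto e^{3i\varphi}$.

**Lemma 4.2.2.** *For $j=1,2$, the projectivization of $\varrho_j$ preserves a disk $\mathbb H\subset\mathbb P^1$, and there is a $\varrho_j$-equivariant holomorphic map $f_j\colon\tilde X\to\mathbb H$.*

*Proof.* Let $S\subset\operatorname{Hom}(G,GL(2,\mathbb C))$ consist of the conjugates of the twists of $\varrho_j$ by characters. We claim that $S$ is open and closed.

A representation close to a point of $S$ is still irreducible on the five local groups. So it factors projectively through $\Lambda$. The latter property also passes to limits of points of $S$.

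The group $\Lambda$ is generated by $a$ and $\delta$, and the elements $a,\delta,a\delta$ have finite order in it. Hence, after the determinants are normalized, their three traces are locally constant. These traces decide whether a pair is irreducible, and they determine an irreducible pair up to conjugation. This proves the claim.

Mochizuki [Mc] proved that every local system on a smooth quasi-projective variety can be deformed to one underlying a polarized complex variation of Hodge structure. So some twist of $\varrho_j$ underlies such a variation.

The polarization is indefinite. Indeed, $\operatorname{tr}cy^{-1}=(\operatorname{tr}a)^2-1>2$ for both $j$, so the eigenvalues of $cy^{-1}$ have different absolute values. The Hodge filtration therefore defines an equivariant holomorphic period map to a disk of definite lines.

This map descends to the complement in $\tilde X$ of the preimages of the $E_i$. Being bounded, it extends to $\tilde X$. ∎

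### 4.3. The period map is an isomorphism

Regard $N_j=f_j^*K_{\mathbb H}$ as an orbifold line bundle on $X$.

**Lemma 4.3.1.** *The classes $K_X$ and $N_1+N_2$ are numerically equivalent.*

*Proof.* It suffices to compare degrees on $E_2,\dots,E_5$. Each $E_i$ meets the contracted chains transversally at end components. So the normalization of a component of its preimage in $\tilde X$ is an orbifold cover of a sphere with three cone points. Their orders $(n_1,n_2,n_3)$ are listed in the table below.

The map $f_j$ is not constant on this cover, because $\varrho_j$ is irreducible on the corresponding local group. Let $m_1,m_2,m_3$ be its local degrees over the cone points. Let $r\ge0$ be the remaining ramification, counted on the sphere. Counting the zeros of $df_j$ gives
$$0<N_j\cdot E_i=1-\frac{m_1}{n_1}-\frac{m_2}{n_2}-\frac{m_3}{n_3}-r.$$
Hence $r=0$. Since $n_1=2$, we also get $m_1=1$ and $m_s<n_s/2$ for $s=2,3$.

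The loop about the $s$-th cone point acts on $\mathbb H$ as a rotation through $2\pi m_s/n_s$. Its trace is therefore $\pm2\cos(\pi m_s/n_s)$, and this determines $m_s$. Up to conjugation and inversion, the second and third loops are

- $(ya)^2$ and $a$ on $E_2$, since $ayaya=a\cdot(ya)^2$;
- $cy$ and $a$ on $E_3$;
- $a$ and $x$ on $E_4$ and $E_5$.

Their traces are known from §4.2, and we obtain the following values.

| Curve | $(n_s)$ | $(m_s)$ for $f_1$ | $(m_s)$ for $f_2$ | $N_1\cdot E_i$ | $N_2\cdot E_i$ |
|---|---|---|---|---|---|
| $E_2$ | $(2,5,20)$ | $(1,2,1)$ | $(1,1,3)$ | $1/20$ | $3/20$ |
| $E_3$ | $(2,3,20)$ | $(1,1,1)$ | $(1,1,3)$ | $7/60$ | $1/60$ |
| $E_4,E_5$ | $(2,20,20)$ | $(1,1,7)$ | $(1,3,1)$ | $1/10$ | $3/10$ |

In each row, the sum of the last two entries agrees with (4.2). ∎

The curvature form of $N_j$ is pulled back from $\mathbb H$, so $N_j^2=0$. By Lemma 4.3.1 and (4.1),
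$$N_1\cdot N_2=\tfrac16.$$
Hence the Jacobian of $f=(f_1,f_2)$ is not identically zero.

The Jacobian is a section of $K_X-N_1-N_2$. Its divisor is effective and numerically trivial, hence empty. So $f\colon\tilde X\to\mathbb H\times\mathbb H$ is a local biholomorphism.

The pull-back of the product metric is $\Lambda$-invariant, and it is complete because $X$ is compact. Therefore $f$ is a covering, hence an isomorphism. Thus $(\varrho_1,\varrho_2)$ embeds $\Lambda$ as a cocompact lattice in $PSL(2,\mathbb R)^2$. The quotient is $X$, and its orbifold Euler characteristic is $\chi(\Lambda)=N_1\cdot N_2=\frac16$.

### 4.4. Proof of Theorem 1.2.4

It remains to identify $\Lambda$. The matrices $ta$, $\delta$, and $ta\delta$ have traces and determinants in $\mathcal O_k$. The determinant $t^2=2+2\cos18^\circ$ is a totally positive unit. So $ta$ and $\delta$ generate an order in a quaternion algebra $\mathcal A'$ over $k$. For a maximal order $\mathcal O$ containing it, we have $\Lambda\subset\mathcal O^+/\mathcal O_k^\times$.

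The real places of $k$ are given by $\varphi\mapsto n\varphi$ with $n=1,3,7,9$.

- For $n=1,3$, the norm one element $cy^{-1}\in\mathcal A'$ has trace greater than $2$. So $\mathcal A'$ splits.
- For $n=7,9$, the elements $c,y$ are elliptic and $\operatorname{tr}[c,y]=t^2-1<2$. So the pair is conjugate into $SU(2)$, and $\mathcal A'$ ramifies.

Let $\mathcal O^1$ be the group of units of norm one. For a quartic field and two split real places, Shimizu's volume formula [Sh] reads
$$\chi(\mathcal O^1/\{\pm1\})=\tfrac12\,\zeta_k(-1)\prod_{\mathfrak p}(N\mathfrak p-1),$$
where the product is over the finite ramified primes. Let $\psi$ be an even quartic Dirichlet character of conductor $20$. Then
$$L(-1,\psi)=-\frac1{40}\sum_{n=1}^{19}\psi(n)n^2=-4\pm2i,$$
and so
$$\zeta_k(-1)=\zeta_{\mathbb Q(\sqrt5)}(-1)\,|L(-1,\psi)|^2=\tfrac1{30}\cdot20=\tfrac23.$$

The units $-1$, $\tau$, and $1+2\cos18^\circ$ have independent sign vectors. So the squares have index at most two among the totally positive units, and $[\mathcal O^+:\mathcal O_k^\times\mathcal O^1]\le2$. Consequently,
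$$\tfrac16=\chi(\Lambda)\ \ge\ \chi(\mathcal O^+/\mathcal O_k^\times)\ \ge\ \tfrac16\prod_{\mathfrak p}(N\mathfrak p-1).$$
Equality must hold throughout, so $\Lambda=\mathcal O^+/\mathcal O_k^\times$. Since $\sqrt5\in k$, no prime of $k$ has norm $2$. Hence the product is empty, and $\mathcal A'=\mathcal A$. ∎

## 5. Perturbations

### 5.1. The extra relations

We use the following facts from [D1, §§4.1–4.2], rewritten in the generators of §3.1.

A proper perturbation of an $\mathbf A_{n-1}$ point replaces the index $n$ in its relation by a proper divisor of $n$. A proper perturbation of the $\mathbf E_6$ point adds

- $\{a,b\}_3=1$, for $\mathbf E_6\to2\mathbf A_2\oplus\mathbf A_1$;
- $\{a,b\}_3=1$ and $c=aba^{-1}$, for $\mathbf E_6\to\mathbf A_5$ or $2\mathbf A_2$;
- $a=b=c$, in all other cases.

### 5.2. Proof of Theorem 1.2.5

By [D1, Theorem 1.2.3 and §4.4], the group of $B'$ is abelian except possibly in two situations. One is the perturbation $\mathbf E_6\to2\mathbf A_2\oplus\mathbf A_1$ of no. $34'$. Its extra relation already holds by §3.2, so the group remains $\mathbb B_5$.

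The other is a reducible perturbation of no. $21'$. Such a perturbation preserves the node. The relation $y=a$ makes $G$ cyclic. In view of $\{a,y\}_5=1$, this relation follows from either $[a,y]=1$ or $\{a,y\}_3=1$. One of these three relations holds in each of the following cases.

- If $\mathbf A_4$ is perturbed, then $y=a$.
- If $\mathbf A_2$ is perturbed, then $y=c$, so $bc=ca$. Conjugating by $\delta$ gives $ca=ab$. Hence $\{a,y\}_3=\{a,c\}_3=1$.
- If an $\mathbf A_3$ is perturbed, then $x$ commutes with $c$ or with $b$. So $c=y^{-1}ay$ or $c=y^2ay^{-2}$, and $\{c,y\}_3=1$ gives $\{a,y\}_3=1$.
- If $a=b=c$, then $[a,y]=1$.

Only the first two kinds of perturbation of $\mathbf E_6$ in §5.1 remain. By Proposition 3.3.2, they give $\mathbb B_4/[\sigma_1^5,\sigma_2]$ and its quotient by $\sigma_1=\sigma_3$, which is $\mathbb B_3/[\sigma_1^5,\sigma_2]$.

In the last group, the central subgroup $\langle\sigma_1^5\rangle$ meets the commutant trivially. Since $\mathbb B_3/\sigma_1^5\cong SL(2,\mathbb F_5)\times\mathbb Z_5$ by [Co], the commutant is $SL(2,\mathbb F_5)$. The central element $\Delta^2\sigma_1^{-5}$ generates the abelianization. Hence the group is $SL(2,\mathbb F_5)\times\mathbb Z$. ∎
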